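\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\KS}{KS}
\newcommand{\sO}{\mathcal O}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\Spl}{\mathcal Spl}
\newcommand{\dR}{{\bf R}}
\newcommand{\dL}{{\bf L}}
\newcommand{\fa}{\mathfrak a}
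\newcommand{\fin}{\mathfrak i}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Cech}{\check C}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\title{Minimal lifts and Poisson moduli spaces on singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Rains's stratification of Poisson moduli spaces by minimal lifts
from smooth to normal projective surfaces, and from sheaves of homological
dimension $\le 1$ to all simple complexes. If $\pi:X\to Y$ is a Poisson
birational morphism with $R^1\pi_*\sO_X=0$, then the entire moduli space of
simple complexes on $Y$ is stratified by open subspaces of that of $X$,
compatibly with the brackets and their symplectic leaves. The hypothesis on
$\pi$ is necessary. Along the way, we construct the bracket for arbitrary
normal surfaces and prove the Jacobi identity over any Noetherian base.
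\end{abstract}

\tableofcontents

\section{Introduction}

A Poisson structure on a smooth projective surface induces one on the moduli
space of simple sheaves (\cite{Mu,Ty,Bo,HM}; see \cite{R1} for finite
characteristic). Rains \cite{R1} determined how these spaces behave under a
Poisson birational morphism $\pi:X\to Y$ of smooth surfaces. He defined the
minimal lift of a sheaf $M$ of homological dimension $\le 1$ to be the image
of $\pi^*M\to\pi^!M$. His main theorem \cite[Thm.~7.8]{R1} says that the
flattening strata of this operation are Poisson subspaces, and that the lift
is a Poisson isomorphism from each of them onto an open subspace of the
moduli space of $X$.

One would particularly like to apply such a theorem to a resolution of
singularities, since it would then describe the moduli space of a singular
surface, piece by piece, in terms of a smooth surface. There are two
obstacles. The first is that a sheaf on a singular surface need not be
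perfect, so that the usual description of the cotangent space by Serre
duality fails, as does the reduction of the Jacobi identity to vector
bundles. The second is that both inverse images become unbounded complexes.

We deal with both obstacles here. For any normal (or just reduced
Cohen--Macaulay) projective Poisson surface over a Noetherian ring, we
construct a skew-symmetric bracket on the moduli space of simple complexes
and prove the Jacobi identity. Over an algebraically closed field its
symplectic leaves are algebraic. In finite characteristic the bracket may
fail to be alternating and the leaves may fail to be smooth, but each failure
occurs only if it already occurs for line bundles
(Theorem \ref{thm:poisson}). Our main result, Theorem \ref{thm:main}, is that
Rains's stratification exists for every birational morphism of normal
surfaces with $R^1\pi_*\sO_X=0$, and so for every resolution of rational
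singularities. It covers the whole moduli space of simple complexes, it holds
scheme-theoretically, and it matches the symplectic leaves on the two sides.
When $R^1\pi_*\sO_X\ne 0$, there are simple sheaves with no lift at all
(Proposition \ref{prop:sharp}), so this is the exact range of validity. As in
\cite{R1}, a stratification is a locally finite partition into locally closed
subspaces.

Several related results are known. For complexes on smooth, possibly
noncommutative, rationally ruled surfaces, the biderivation and its leaves
were constructed in \cite[\S11]{R2}, which proves the Jacobi identity for
sheaves; see also the monograph \cite{R3}. In characteristic $0$, Poisson
structures on moduli of perfect complexes come from shifted symplectic
geometry \cite{PTVV,BD}, and Bridgeland moduli spaces were treated directly
in \cite{LZ}. On singular $K3$ surfaces, Fantechi and Mir\'o-Roig \cite{FM}
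constructed a nondegenerate $2$-form on the space of simple \emph{perfect}
sheaves, and showed that it is closed if the surface is smoothable. Moduli
spaces on $Y$ and on $X$ have been compared, under stability hypotheses, by
Nakajima and Yoshioka \cite{NY} for a single blowup, by Ishii \cite{Is} for
reflexive sheaves at rational double points, and by Papallo \cite{Pa} for
singular $K3$ surfaces, using Yoshioka's moduli spaces of perverse coherent
sheaves \cite{Yo}. That each individual complex lifts through a resolution of
rational singularities is also known \cite[\S2]{KKS}. Indeed, our lift of a
single complex is the intermediate extension of \cite[1.4.14]{BBD}, for the
recollement that underlies Bridgeland's perverse coherent sheaves
\cite{Br,BB}. (Whether there is such an interpretation was asked in
\cite[\S4]{R1}.) Our concern is with its behavior in families and with
respect to the bracket.

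We begin by fixing conventions about duality. We then construct the bracket,
using operators with finitely many nonzero blocks on an infinite locally free
resolution. These form an ideal that carries a trace and a determinant, which
is enough to run a \v Cech calculation extending that of \cite[\S3.1]{R1},
and the quotient by this ideal classifies the leaves. Next we define the
minimal lift, and show that its failure to preserve families is measured by a
single finitely generated module on the base. The main theorem follows from
this, and we finish with the converse.

\section{Singular Poisson surfaces}

Throughout, $k$ is a Noetherian ring and all $k$-algebras are Noetherian. A
\emph{surface} is a flat projective $k$-scheme $Y$ whose geometric fibers are
connected, reduced and Cohen--Macaulay of dimension $2$. It is \emph{normal}
if those fibers are normal. The relative dualizing sheaf $\omega=\omega_Y$ is
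flat over $k$ and commutes with base change. A \emph{Poisson structure} is a
map $\alpha:\omega\to\sO_Y$. For a normal surface over an algebraically
closed field this is the same as a Poisson bracket on $\sO_Y$, since either
amounts to a bivector on the smooth locus.

An open set which is dense in every fiber contains the associated points of
$\omega$, and continues to do so after base change. Thus the identity
$\alpha(s)t=\alpha(t)s$ for local sections of $\omega$ follows from its
validity on the smooth locus. We write $st$ for this section. This product
makes $\sO_Y\oplus\omega$ a sheaf of commutative rings, with $\omega$ an
ideal.

Our results are local on $\Spec k$, so we may assume that $Y$ is covered by
three affine open sets $U_0,U_1,U_2$, the complements of three hypersurface
sections. We write $\Cech(K)$ for the total complex of the ordered \v Cech
complex of $K$. The Koszul signs are those obtained by placing the \v Cech
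degree to the left of the internal degree. For a $k$-algebra $R$, the trace
of duality theory is then a chain map
$\int:\Cech(\omega_{Y_R})\to R[-2]$, obtained from the case $R=k$ by
extension of scalars.

A \emph{family} on $Y$ over $R$ is an object $M\in D^b_{\rm coh}(Y_R)$ of
finite Tor-dimension over $R$. A \emph{resolution} of $M$ is a bounded above
complex $P$ of vector bundles representing it. We can always take the terms
of $P$ to be pulled back from $Y$. Tensor products and base changes are
derived for objects of derived categories, and termwise for explicit
complexes.

Put $K^\dagger=\dR\sHom(K,\omega)$. If $M$ is a family, then so is
$M^\dagger$, its formation commutes with base change, and
$M\otimes I\cong\dR\sHom(M^\dagger,\omega\otimes I)$ for every $R$-module
$I$. (Under a projective embedding of $Y$, a family becomes a perfect
complex, and $\dagger$ becomes the ordinary dual up to twist and shift.)
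Grothendieck duality therefore gives
\[
\dR\Hom(M',M\otimes I)\cong
\dR\Hom_R(\dR\Gamma(M'\otimes M^\dagger),I)[-2]
\]
for families $M,M'$. Set $W(M,M')=H^1(Y_R,M'\otimes M^\dagger)$. We obtain a
pairing
\begin{equation}\label{eq:pair}
\langle\ ,\ \rangle:W(M,M')\times\Ext^1(M',M\otimes I)\to I,
\end{equation}
which identifies the $\Ext$ group with $\Hom_R(W(M,M'),I)$ when $I$ is
injective. The Poisson structure induces a map
$M'\otimes M^\dagger\to\dR\sHom(M,M')$, and thus a map
$\alpha:W(M,M')\to\Ext^1(M,M')$. Define
\[
B(\xi,\eta)=\langle\xi,\alpha\eta\rangle\in R,\qquad
\xi\in W(M,M'),\quad \eta\in W(M',M).
\]
Equivalently, one takes the cup product of $\xi$ and $\eta$, contracts $M$
with $M^\dagger$ and $M'$ with $M'^\dagger$, multiplies the two factors
$\omega$, and applies $\int$. For sheaves on a smooth surface this is
Tyurin's form \cite{Ty}.

We will twice meet complexes which are unbounded in both directions. The
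following lemma controls them under base change.

\begin{lem}\label{lem:model}
Let $K_1,K_2$ be bounded above complexes of vector bundles on $Y_R$, and let
$\phi:K_1\to\sHom(K_2,\omega)$ be a chain map. There is a map $V_-\to V_+$ of
complexes of finite free $R$-modules, with $V_-$ bounded above and $V_+$
bounded below, such that $V_-\otimes R'\to V_+\otimes R'$ and its cone
represent $\dR\Gamma(\phi_{R'})$ and $\dR\Gamma(\cone\phi_{R'})$, naturally
in the $R$-algebra $R'$.
\end{lem}

\begin{proof}
Choose quasi-isomorphisms $V_-\to\Cech(K_1)$ and $V'\to\Cech(K_2)[2]$ from
bounded above complexes of finite free modules. The targets are bounded above
and flat, so these remain quasi-isomorphisms after base change. Put
$V_+=\Hom_R(V',R)$. Cup product and $\int$ give a chain map
$\Cech(\sHom(K_2,\omega))\to V_+$, which by duality is a quasi-isomorphism
after every base change. Now take the composition
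$V_-\to\Cech(K_1)\to\Cech(\sHom(K_2,\omega))\to V_+$.
\end{proof}

\section{Poisson moduli spaces of complexes}

By \cite{Li}, the families whose fibers have no negative self-extensions form
an algebraic stack $\mathcal D_Y$, locally of finite presentation over $k$.
The \emph{simple} ones, whose fibers in addition have only scalar
endomorphisms, form an open substack which is a $\mathbb G_m$-gerbe over an
algebraic space \cite{In,Li}. We denote that space by $\Spl_Y$. The space of
simple sheaves considered in \cite{R1} is open in it. A \emph{chart} is an
\'etale map $\Spec R\to\Spl_Y$ coming from a family $M$ over $R$. Charts
cover $\Spl_Y$, and a bracket on $\Spl_Y$ means a compatible system of
brackets on the charts.

Deformations of $M$ to $R\oplus I$ are classified by $\Ext^1(M,M\otimes I)$
\cite[Thm.~3.1.1]{Li}. Thus on a chart the Kodaira--Spencer map
$\KS:\Der_k(R,I)\to\Ext^1(M,M\otimes I)$ is bijective for every $R$-module
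$I$. Pairing with the class of the universal derivation gives a map
$W(M,M)\to\Omega_{R/k}$. By \eqref{eq:pair} it induces a bijection on maps to
every injective module, so it is an isomorphism. The class
$\xi_f\in W(M,M)$ corresponding to $df$ is characterized by
\begin{equation}\label{eq:xif}
\langle\xi_f,\KS(v)\rangle=v(f)\qquad\text{for all $I$ and all }
v\in\Der_k(R,I).
\end{equation}
We define $\{f,g\}=B(\xi_f,\xi_g)$. This biderivation is compatible with
\'etale base change and with twisting $M$ by a line bundle, so it is defined
on $\Spl_Y$.

To describe its leaves, let $P,P'$ be resolutions of families $M,M'$, and put
\[
\fa(P,P')=\Cech(\sHom(P,P')),\qquad
\fin(P,P')=\Cech\Bigl(\bigoplus_{m,n}\sHom(P^m,P'^n\otimes\omega)[m-n]\Bigr).
\]
The first complex, which involves products of blocks, computes
$\dR\Hom(M,M')$. The second computes $\dR\Gamma(M'\otimes M^\dagger)$.
Composition and cup product make $\fa$ a dg category, $\fin$ a dg bimodule,
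and $\alpha:\fin\to\fa$ a bimodule map. If $k$ is a field and $\alpha$ is
injective, then $\fin$ is a dg ideal, and we put $\fq=\fa/\fin$. Call two
families \emph{boundary isomorphic} if they are isomorphic in the category
$H^0\fq$. This does not depend on the resolutions. For perfect complexes it
means that the derived restrictions to $C_\alpha=V(\alpha\omega)$ are
isomorphic, as one sees by using bounded resolutions. In general $\fq$ also
sees the singular points; it is a variant of Vogel's construction of Tate
cohomology \cite{Go}.

\begin{thm}\label{thm:poisson}
Let $(Y,\alpha)$ be a Poisson surface over $k$.
\begin{enumerate}
\item The bracket on $\Spl_Y$ is skew-symmetric and satisfies the Jacobi
identity.
\item It is alternating iff $\int s\cup s=0$ for all $s\in H^1(Y,\omega)$.
\item Suppose that $k$ is an algebraically closed field and $\alpha$ is
injective. For each simple complex $M_0$, the families locally boundary
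isomorphic to the constant family $M_0$ define a locally closed Poisson
subspace $\Lambda(M_0)\subset\Spl_Y$, on which the bracket is everywhere
nondegenerate. These subspaces are all smooth iff the kernel of
$\Pic^0(Y)\to\Pic^0(C_\alpha)$ is reduced, and in that case they are
symplectic.
\end{enumerate}
\end{thm}

\begin{rem}
The condition in (2) is automatic if $2$ is not a zero divisor in $k$, and
the condition in (3) is automatic in characteristic $0$. Both fail for the
quasi-standard surfaces of \cite{R1}. We will use the word ``Poisson'', and
call the $\Lambda(M_0)$ \emph{leaves}, even in the exceptional cases. Nothing
in the later sections depends on either condition.
\end{rem}

\subsection{The Jacobi identity}

Fix a resolution $P$ with differential $\delta$ and with terms pulled back
from $Y$. Write $\fa$ and $\fin$ for $\fa(P,P)$ and $\fin(P,P)$. Their
differential is $\partial=\check d+[\delta,{-}]$; all commutators are graded.
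For $\xi,\eta\in\fin$ we have $\alpha(\xi)\eta=\xi\alpha(\eta)$, so we may
omit $\alpha$ from the notation. An operator with finitely many nonzero
blocks has a supertrace $\str$, with values in $\omega$, and $\str$ kills the
commutator of such an operator with an arbitrary one. Thus
$\Tr=\int\str:\fin\to R[-2]$ is a chain map, and $B(\xi,\eta)=\Tr(\xi\eta)$.
Because of the cup product, $\Tr$ is cyclic only up to homotopy.

\begin{lem}\label{lem:sigma}
There is a bilinear map $\sigma:\fa\times\fin\to R$ such that
\begin{enumerate}
\item[(a)] $\Tr[x,y]=\sigma(\partial x,y)+(-1)^{|x|}\sigma(x,\partial y)$;
\item[(b)] $\sigma(x,y)=0$ if $x$ has \v Cech degree $0$;
\item[(c)] $\cyc\sigma(\xi_1,\xi_2\xi_3)=0$ for all cocycles
$\xi_1,\xi_2,\xi_3\in\fin^1$.
\end{enumerate}
\end{lem}

\begin{proof}
We use acyclic models. For nonempty $S\subset\{0,1,2\}$, let $\mathsf C(S)$
be the simplicial chain complex of the simplex $S$, and let
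$U_S=\bigcap_{i\in S}U_i$. Then $\Cech(K)$ is the complex of maps
$\mathsf C(S)\to K(U_S)$ natural in $S$. Any natural map
$\mathsf C\to\mathsf C^{\otimes r}$ thus gives an operation
$\bigotimes_{j=1}^r\Cech(K_j)\to\Cech(\bigotimes_jK_j)$, compatibly with
differentials and permutations. The Alexander--Whitney map $\Delta$ gives the
cup product. Each $\mathsf C_n$ is a projective functor, and
$\mathsf C(S)^{\otimes r}$ resolves $\mathbb Z$. Hence there is a natural
homotopy $\Delta_1$ between $\Delta$ and its transpose, and among natural
maps $\mathsf C\to\mathsf C^{\otimes r}$ every cycle of positive homological
degree is a boundary.

Define $\sigma$ by applying the operation $\Delta_1$ (Steenrod's $\cup_1$),
composing the operators, and taking $\Tr$. Then (a) is the homotopy relation.
Part (b) holds because $\Delta_1[S]$ has degree $\dim S+1$, and so has no
component in $\mathsf C_0(S)\otimes\mathsf C(S)$. For (c), coassociativity
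shows that $H=(1\otimes\Delta)\Delta_1$ has boundary
$(1-\gamma)(1\otimes\Delta)\Delta$, where $\gamma$ permutes the three factors
cyclically. Thus $(1+\gamma+\gamma^2)H$ is a cycle of degree $1$, hence a
boundary, and the corresponding operation takes cocycles to coboundaries. The
supertrace of a triple composition is a cyclically invariant chain map, and a
cyclic permutation of three odd elements has sign $+1$, so (c) follows.
\end{proof}

Skew-symmetry is immediate from (a). Now suppose that $P$ resolves the family
on a chart. A derivation $v\in\Der_k(R,R)$ acts coefficientwise on $\fa$ and
$\fin$, commuting with $\check d$, $\alpha$ and $\Tr$, and $\KS(v)$ is the
class of $v(\delta)$. Given $f_1,f_2,f_3\in R$, choose cocycles
$\xi_i\in\fin^1$ representing $\xi_{f_i}$. Since $\KS$ is surjective, there
are $v_i\in\Der_k(R,R)$ and $h_i\in\fa^0$ with
\[
\alpha\xi_i=v_i(\delta)-\partial h_i,
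\]
and then $v_i(g)=\{g,f_i\}$ by \eqref{eq:xif}. The derivation
$\nabla_i=v_i+[h_i,{-}]$ satisfies
$\nabla_i\partial-\partial\nabla_i=[\xi_i,{-}]$, so
\begin{equation}\label{eq:nabla}
\partial\nabla_i\xi_j=-[\xi_i,\xi_j].
\end{equation}
It follows that $\xi_{12}=\nabla_1\xi_2-\nabla_2\xi_1$ is a cocycle, and on
expanding we find
\[
\alpha\xi_{12}=[v_1,v_2](\delta)-\partial(v_1h_2-v_2h_1+[h_1,h_2]).
\]
Hence
$\Tr(\xi_{12}\xi_3)=-[v_1,v_2](f_3)=\{\{f_2,f_3\},f_1\}+\{\{f_3,f_1\},f_2\}$.
On the other hand, (a) and (b) give
$\Tr[h_1,\xi_2\xi_3]=-\sigma(\xi_1,\xi_2\xi_3)$, so that
\[
\{\{f_2,f_3\},f_1\}=v_1\Tr(\xi_2\xi_3)
=\Tr((\nabla_1\xi_2)\xi_3)+\Tr(\xi_2\nabla_1\xi_3)+\sigma(\xi_1,\xi_2\xi_3).
\]
Subtract the first of these identities from the second and sum cyclically.
The $\sigma$ terms drop out by (c), and using (a) and \eqref{eq:nabla} we
obtain
\begin{align*}
-\cyc\{\{f_2,f_3\},f_1\}
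&=\cyc\bigl(\Tr(\xi_2\nabla_1\xi_3)+\Tr((\nabla_2\xi_1)\xi_3)\bigr)
=\cyc\Tr[\xi_2,\nabla_1\xi_3]\\
&=\cyc\sigma(\xi_2,\xi_1\xi_3)+\cyc\sigma(\xi_2,\xi_3\xi_1).
\end{align*}
Both sums vanish by (c), which proves part (1) of the theorem.

\subsection{Determinants}

The next lemma is a version for $\fin$ of the principle that the trace of an
obstruction is the obstruction for the determinant \cite{Mu,Ar}. If $b$ is an
operator of degree $0$ with finitely many nonzero blocks $b_n$, having
nilpotent entries, put $\sdet(1+b)=\prod_n\det(1+b_n)^{(-1)^n}$. We take
these determinants over the commutative ring $\sO\oplus\omega$.

\begin{lem}\label{lem:det}
Let $R\oplus\fm$ be an augmented $R$-algebra with $\fm$ nilpotent, and let
$I\subset\fm$ be an ideal with $\fm I=0$. Let $x\in\fin^1\otimes\fm$ have
\v Cech components $(a_i,b_{ij},c)$, and suppose that
$\Omega=\partial x+x^2$ lies in $\fin^2\otimes I$. Then the sections
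$\lambda_{ij}=\sdet(1+b_{ij})$ of $1+\omega\otimes\fm$ satisfy
\[
\lambda_{01}\lambda_{12}\lambda_{02}^{-1}=1+\str\Omega_{012}.
\]
\end{lem}

\begin{proof}
With $\delta_i=\delta+a_i$ and $g_{ij}=1+b_{ij}$, the components of $\Omega$
are
\[
\Omega_i=\delta_i^2,\qquad
\Omega_{ij}=g_{ij}\delta_j-\delta_ig_{ij},\qquad
\Omega_{012}=g_{01}g_{12}-g_{02}+\delta_0c+c\delta_2.
\]
Put $h=g_{02}^{-1}c$. Since $\fm I=0$, we find
\[
g_{02}^{-1}g_{01}g_{12}=1-\delta_2h-h\delta_2+\Omega_{012}
=(1-h\delta_2)(1-\delta_2h)(1+\Omega_{012}).
\]
The determinant of $1-h\delta_2$ on $P^n$ equals that of $1-\delta_2h$ on
$P^{n+1}$. Thus the first two factors contribute nothing to $\sdet$, and the
third contributes $1+\str\Omega_{012}$.
\end{proof}

Apply this over $R[t]/t^3$, with $I=(t^2)$ and $x=t\xi$ for a cocycle $\xi$.
Then $\lambda_{ij}=1+ts_{ij}+t^2q_{ij}$, where $s=\str\xi$, and the
coefficient of $t^2$ gives $\str(\xi^2)=s\cup s+\check dq$. Hence
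\begin{equation}\label{eq:square}
B(\xi,\xi)=\int s\cup s.
\end{equation}
Since $H^2(Y,\omega)\cong k$ is free, we have
$H^1(Y_R,\omega)=H^1(Y,\omega)\otimes R$, and the right side of
\eqref{eq:square} is additive in $s$ by skew-symmetry. So the condition in
(2) is sufficient. Conversely, any $s\in H^1(Y,\omega)$ defines a $1$-form on
the open subspace of line bundles, and $B(s,s)$ is the constant
$\int s\cup s$. If the bracket is alternating, then pulling back along the
section $\sO_Y$ shows that this constant is $0$. This proves (2).

\subsection{Symplectic leaves}

We now assume the hypotheses of (3). Artinian local $k$-algebras $(R,\fm)$
will have residue field $k$. A deformation $M_R$ of a complex $M$ over such a
ring may be viewed as a complex on $Y$, and we let
$o(M_R)\in\Ext^1_Y(M,M_R\otimes_R\fm)$ be the class of the triangle
$M_R\otimes_R\fm\to M_R\to M$.

\begin{lem}\label{lem:artin}
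Let $P_R$ be a resolution of $M_R$ with terms pulled back from $Y$, and let
$P=P_R/\fm P_R$. The following are equivalent:
\begin{enumerate}
\item[(a)] $M_R$ is boundary isomorphic to $M\otimes_kR$;
\item[(b)] the identity of $P$ lifts to a cocycle in
$\fq^0(P\otimes_kR,P_R)$;
\item[(c)] $o(M_R)\in\alpha W(M,M_R\otimes_R\fm)$.
\end{enumerate}
\end{lem}

\begin{proof}
Given (a), we may modify the isomorphism by a constant automorphism and a
coboundary to obtain (b). Conversely, a cocycle congruent to $1$ modulo $\fm$
is invertible. Viewing $P_R$ as a complex on $Y$, we have
$\fq(P\otimes_kR,P_R)=\fq(P,P_R)$ and an exact sequence
\[
0\to\fq(P,\fm P_R)\to\fq(P,P_R)\to\fq(P,P)\to0.
\]
The obstruction to (b) is therefore the image of $o(M_R)$ in
$H^1\fq(P,\fm P_R)$, which vanishes iff (c) holds.
\end{proof}

We first construct $\Lambda=\Lambda(M_0)$. Let $M$ be the family on a chart
$\Spec R$, and let $t$ be a closed point with $M_t$ boundary isomorphic to
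$M_0$. For any two families, choose resolutions
$P^\dagger\to\sHom(P,\omega)$ and $P'^\dagger\to\sHom(P',\omega)$. Then
$\alpha:\fin(P,P')\to\fa(P,P')$ is represented, after any base change, by
$\dR\Gamma$ of the induced map
$P'\otimes P^\dagger\to\sHom(P\otimes P'^\dagger,\omega)$. By
Lemma \ref{lem:model}, $\fq(P,P')$ is thus represented, naturally under base
change, by a complex $\Theta$ of finite free modules. Apply this to the three
pairs $(M_0,M)$, $(M,M_0)$ and $(M,M)$. After shrinking the chart and
removing contractible summands, we may assume that in all three complexes the
differentials $\Theta^{-1}\to\Theta^0\to\Theta^1$ vanish at $t$. Each
$\Theta^0$ then has rank $n=\dim H^0\fq(M_0,M_0)$. Let $J\subset R$ be
generated by the entries of these six differentials.

Over $R/J$, the three modules $H^0\fq$ are free and commute with base change.
An isomorphism at $t$ and its inverse therefore lift to morphisms over $R/J$.
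Their two compositions are elements of finite $R/J$-algebras which equal $1$
at $t$, so they are units near $t$. After shrinking again, $M_{R/J}$ is
boundary isomorphic to the constant family. Conversely, if this holds over an
Artinian local $R$-algebra $R'$, then each $H^0(\Theta\otimes R')$ is free of
rank $n$, and comparing lengths shows that $JR'=0$. By Krull's intersection
theorem the same follows for $R'$ of finite type. Thus $V(J)$ represents the
required condition near $t$, and these subschemes glue to give $\Lambda$.

Given $f\in R$, write $\alpha\xi_f=v(\delta)-\partial h$ as before. The
pullback of $M$ along $1+\epsilon v:R\to(R/J)[\epsilon]/\epsilon^2$ has
differential $\delta+\epsilon v(\delta)$, and $1-\epsilon h$ is a boundary
isomorphism to it from the trivial deformation of $M_{R/J}$. Hence
$1+\epsilon v$ kills $J$. This says that $\{J,f\}\subset J$, so $\Lambda$ is
a Poisson subspace. By Lemma \ref{lem:artin}, its tangent space at $t$ is
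$\alpha W(M_t,M_t)$, which is the span of the Hamiltonian vectors. So the
bracket on $\Lambda$ is nondegenerate.

Near $\sO_Y$, the leaf $\Lambda(\sO_Y)$ is the kernel of
$\Pic^0(Y)\to\Pic^0(C_\alpha)$, so smoothness requires that kernel to be
reduced. Suppose that it is reduced, hence smooth, and let
$(R',\fm')\to(R,\fm)$ be a surjection of Artinian local rings with kernel
$I\cong k$. The group $H^1(1+\omega\otimes\fm)$ is an extension of the group
of infinitesimal $R$-points of the kernel by a quotient of
$1+H^0(\sO_{C_\alpha})\otimes\fm$. Elements of both lift to $R'$, so the
connecting map
\begin{equation}\label{eq:conn}
H^1(1+\omega\otimes\fm)\to H^2(\omega)\otimes I
\end{equation}
is zero. Taking $R'=k[t]/t^3$ and the class $1+ts$ gives $\int s\cup s=0$, so
the bracket is alternating.

It remains to lift a deformation $M_R\in\Lambda(R)$ of a simple complex $M$
to $\Lambda(R')$. With $P_R$ and $P$ as in Lemma \ref{lem:artin}, write the
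differential of $P_R$ as $\delta+x_0$. Lift the cocycle in (b) to
$u\in1+\fa^0\otimes\fm$. Then $x=u^{-1}(\partial u+x_0u)$ lies in
$\fin^1\otimes\fm$ and satisfies $\partial x+x^2=0$. For any lift
$x'\in\fin^1\otimes\fm'$, the element $\Omega=\partial x'+x'^2$ is a cocycle
in $\fin^2\otimes I$. By Lemma \ref{lem:det}, the class of $\str\Omega$ lies
in the image of \eqref{eq:conn}, so $\Tr\Omega=0$. But $H^2(\fin)$ is dual to
$\Hom(M,M)=k$, so $\Tr$ is injective on it. We may therefore choose $x'$ with
$\Omega=0$.

Now tensor the sheafified \v Cech resolution of $P$ with $R'$, and give it
the differential $\partial+x'$. This is a bounded above complex of $R'$-flat
sheaves reducing to $M$, so it defines a family $M'$ over $R'$, and $u$
identifies its restriction to $R$ with $M_R$. A resolution $P'$ mapping
quasi-isomorphically to this complex gives an element
$w\in\fa^0(P',P\otimes R')$ with $\partial w+x'w=0$. The image of $w$ in
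$\fq$ is a cocycle. It is an isomorphism in $H^0\fq$ modulo the nilpotent
ideal $\fm'$, and hence an isomorphism. Thus $M'\in\Lambda(R')$, and
Theorem \ref{thm:poisson} is proved.\qed

\section{Invisible complexes and minimal lifts}

From now on, $\pi:X\to Y$ is a morphism of normal surfaces which is
birational on every fiber. Its fibers have dimension $\le1$, and it is an
isomorphism outside a closed subset $Z\subset Y$ finite over $k$. Until the
last section, we assume that
\[
R^1\pi_*\sO_X=0.
\]
As $R^1\pi_*$ commutes with base change, we have $\dR\pi_*\sO_X=\sO_Y$ on
every fiber. By Nakayama's lemma the same then holds over $k$ and after any
base change.

The functor $\dR\pi_*$ takes families to families, and commutes with base
change and with $\dagger$. In particular $\dR\pi_*\omega_X=\omega_Y$. Its
right adjoint is given on families by $\pi^!M=(\dL\pi^*M^\dagger)^\dagger$,
and the projection formula gives
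$\dR\pi_*\dL\pi^*M\cong M\cong\dR\pi_*\pi^!M$. Following \cite{R1}, call a
(possibly unbounded) complex $E$ on $X_R$ with coherent cohomology
\emph{invisible} if $\dR\pi_*E=0$. For such $E$, adjunction gives
\begin{equation}\label{eq:orth}
\dR\Hom(\dL\pi^*M,E)=0=\dR\Hom(E,\pi^!M).
\end{equation}
Fix a very ample line bundle $L$ on $X$, and put $F(K)=\dR\Gamma(K\otimes L)$.

\begin{lem}\label{lem:invisible}
If $E$ is an invisible complex, then its cohomology sheaves are invisible,
and $H^iF(E)=F(H^iE)$. Over a field, $F(E)\ne0$ if $E\ne0$, and
$E\mapsto E^\dagger[1]$ is an involution on invisible sheaves.
\end{lem}

\begin{proof}
The spectral sequence with terms $R^p\pi_*H^qE$ has only two columns, which
gives the first claim. If $E$ is an invisible sheaf, then $E\otimes L$ is a
quotient of a sum of copies of $E$, so $R^1\pi_*(E\otimes L)=0$. Since
$\pi_*(E\otimes L)$ is supported on $Z_R$, the complex $F(E)$ is concentrated
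in degree $0$. This implies the second claim. Over a field, a nonzero
invisible sheaf has no $0$-dimensional subsheaf, so it is pure of dimension
$1$. Thus $\chi(E\otimes L)>\chi(E)=0$, and $E^\dagger$ is concentrated in
degree $1$. It is invisible because $\dR\pi_*$ commutes with $\dagger$.
\end{proof}

The following definition is modeled on \cite[Thm.~5.15]{R1}.

\begin{defn}
Over a field, $N\in D^b_{\rm coh}(X)$ is \emph{minimal} if
$\Ext^i(N,E)=\Ext^i(E,N)=0$ for all $i\le0$ and all invisible sheaves $E$. A
family is minimal if all of its fibers are.
\end{defn}

Extensions of minimal complexes are clearly minimal. For any family $N$ on
$X$, with $M=\dR\pi_*N$, the counit and unit fit into triangles
\begin{equation}\label{eq:triangles}
A(N)\to\dL\pi^*M\to N,\qquad N\to\pi^!M\to A(N^\dagger)^\dagger.
\end{equation}
The first defines $A(N)$, and the second is the dual of the first for
$N^\dagger$. The complex $A(N)$ is invisible and bounded above, and it
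commutes with base change.

\begin{lem}\label{lem:open}
A family $N$ is minimal iff $A(N)\in D^{\le0}$ and
$A(N^\dagger)\in D^{\le1}$, and then $A(N^\dagger)^\dagger\in D^{\ge0}$.
Minimality is an open condition, and is stable under base change.
\end{lem}

\begin{proof}
Over a field, \eqref{eq:orth} gives
\[
\Ext^i(N,E)=\Ext^{i-1}(A(N),E),\qquad
\Ext^i(E,N)=\Ext^{i-2}(A(N^\dagger),E^\dagger[1]).
\]
The top cohomology sheaves of $A(N)$ and $A(N^\dagger)$ are invisible, so the
criterion follows from Lemma \ref{lem:invisible}. In a family, Nakayama's
lemma shows that the fibers of $A(N)$ lie in $D^{\le0}$ precisely outside the
image of the support of $\bigoplus_{i>0}H^iA(N)$, and that image is closed.
The same applies to $A(N^\dagger)$. Finally, for minimal $N$ the only
possible negative cohomology of $A(N^\dagger)^\dagger$ is
$\sHom(H^1A(N^\dagger),\omega_X)$. This vanishes, since no associated point
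of $\omega_X$ lies over $Z$.
\end{proof}

\begin{lem}\label{lem:ff}
Let $N,N'$ be minimal families over $R$, with direct images $M,M'$. Then
$\Ext^i(N,N')\to\Ext^i(M,M')$ is bijective for $i\le0$ and injective for
$i=1$.
\end{lem}

\begin{proof}
We argue as in \cite[Lem.~6.1]{R1}. By \eqref{eq:triangles} and
\eqref{eq:orth}, the cone of $\dR\Hom(N,N')\to\dR\Hom(M,M')$ is
\[
\dR\Hom(A(N),N')\cong\dR\Hom(A(N),A(N'^\dagger)^\dagger)[-1],
\]
which lies in $D^{\ge1}$ by Lemma \ref{lem:open}.
\end{proof}

Now let $M$ be a family on $Y$, with resolution $P$, and choose a resolution
$P^\dagger\to\sHom(P,\omega_Y)$ of $M^\dagger$. The pairing
$P\otimes P^\dagger\to\omega_Y$ and the map
$\pi^*\omega_Y=\pi^*\pi_*\omega_X\to\omega_X$ give a chain map
\[
\theta:\pi^*P\to\sHom(\pi^*P^\dagger,\omega_X),
\]
whose formation commutes termwise with base change. It represents the unique
morphism $\dL\pi^*M\to\pi^!M$ whose direct image is the identity of $M$. Thus
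$G=\cone(\theta)[-1]$ is invisible, and so are its truncations.

\begin{defn}
The \emph{minimal lift} of $M$ is
$\pi^{*!}M=\cone(\tau_{\le0}G\to\dL\pi^*M)$.
\end{defn}

\begin{prop}\label{prop:lift}
The complex $\pi^{*!}M$ is bounded, with direct image $M$. Over a field it is
the unique minimal complex with direct image $M$.
\end{prop}

\begin{proof}
By the octahedral axiom, we have triangles
\begin{equation}\label{eq:lift}
\tau_{\le0}G\to\dL\pi^*M\to\pi^{*!}M,\qquad
\pi^{*!}M\to\pi^!M\to(\tau_{\ge1}G)[1].
\end{equation}
The first gives an upper bound and the direct image, and the second gives a
lower bound. Together with \eqref{eq:orth}, they give the two vanishing
conditions. Uniqueness follows from Lemma \ref{lem:ff}.
\end{proof}

\begin{rem}
If $X$ and $Y$ are smooth and $M$ is a sheaf of homological dimension $\le1$,
then $\dL\pi^*M$ and $\pi^!M$ are sheaves \cite[\S4]{R1}. In that case
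$\tau_{\le0}G$ is the kernel of the map between them, and we recover Rains's
definition. Other sheaves can lift to complexes even on a smooth surface: for
the blowup of a point $p$, with exceptional curve $e$, one has
$\pi^{*!}\sO_p=\sO_e(-2)[1]$.
\end{rem}

\section{Minimal lifts in families}

Truncation does not commute with base change, so $\pi^{*!}M$ need not be a
minimal family. Although $G$ may have infinitely many nonzero cohomology
sheaves, it is only the rank of one differential that matters.

\begin{prop}\label{prop:flat}
Let $M$ be a family on $Y$ over $R$. There are a finitely generated
$R$-module $Q$ and an integer $e$ with the following properties, for every
$R$-algebra $R'$.
\begin{enumerate}
\item $M_{R'}$ is the direct image of a minimal family iff $Q\otimes R'$ is
flat over $R'$. That family is then $\pi^{*!}(M_{R'})$.
\item If $R'$ is Artinian local, then
$\chi(\pi^{*!}(M_{R'})\otimes L)+\ell(Q\otimes R')=e\,\ell(R')$, where $\ell$
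denotes length and $\chi$ is computed with lengths.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:model} on $X$ to $\theta\otimes L$, and let
$\Theta=\cone(V_-\to V_+)[-1]$. Then $\Theta\otimes R'$ represents
$F(G_{R'})$, naturally in $R'$. Put
\[
Q=\coker(d^0:\Theta^0\to\Theta^1).
\]
By Lemma \ref{lem:invisible}, $F(\pi^{*!}M_{R'})$ is represented by the cone
of $\tau_{\le0}(\Theta\otimes R')\to V_-\otimes R'$. Since $V_+$ is bounded
below, this map is a termwise isomorphism in all sufficiently negative
degrees. Of the finitely many remaining terms, all are free of rank
independent of $R'$, except for $\ker(d^0\otimes R')$. This last term sits in
degree $-1$ of the cone, and its length differs from $\ell(Q\otimes R')$ by a
fixed multiple of $\ell(R')$. This proves (2).

In (1) we may take $R'=R$. Suppose first that $Q$ is flat. Then the image and
kernel of $d^0$ are direct summands, so $\tau_{\le0}\Theta$ is a bounded
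above complex of projective modules whose formation commutes with base
change. For a residue field $\kappa$ of $R$, the natural map
$(\tau_{\le0}G)\otimes^{\dL}_R\kappa\to\tau_{\le0}(G_\kappa)$ thus becomes an
isomorphism on applying $F$. Both sides are invisible, so it is an
isomorphism by Lemma \ref{lem:invisible}. It follows that the derived fibers
of $N=\pi^{*!}M$ are the minimal complexes $\pi^{*!}(M_\kappa)$. By
\eqref{eq:lift}, these lie in $D^{\ge-b}$ for some $b$ independent of
$\kappa$. If $P_N$ is a bounded above complex of vector bundles representing
$N$, the local criterion for flatness then shows that $\tau_{\ge-b}P_N$ is a
bounded complex of $R$-flat sheaves representing $N$. Thus $N$ is a minimal
family.

Conversely, let $M=\dR\pi_*N$ with $N$ a minimal family. The composition
$\dL\pi^*M\to N\to\pi^!M$ has direct image the identity, so it equals
$\theta$, and \eqref{eq:triangles} gives a triangle
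\[
A(N)\to G\to A(N^\dagger)^\dagger[-1].
\]
By \eqref{eq:orth}, the first map is the unique lift of
$A(N)\to\dL\pi^*M$ to $G$. It is therefore compatible with the corresponding
map over any residue field $\kappa$. The third term lies in $D^{\ge1}$, so
$H^0F(A(N))=H^0(\Theta)$, and likewise
$H^0F(A(N_\kappa))=H^0(\Theta\otimes\kappa)$. Now $F(A(N))$ lies in
$D^{\le0}$ and commutes with derived base change, so
\[
H^0(\Theta)\otimes\kappa\to H^0(\Theta\otimes\kappa)
\]
is surjective. Localize at the corresponding prime, and remove a contractible
summand so that $d^0\otimes\kappa=0$. Surjectivity then says that $\ker d^0$
spans $\Theta^0\otimes\kappa$. By Nakayama's lemma $d^0=0$, and $Q$ is free.
\end{proof}

\section{Maps between the moduli spaces}

We call $\pi$ \emph{Poisson} if $X$ and $Y$ have Poisson structures which
agree over $Y\setminus Z$. For families $N,N'$ on $X$ with direct images
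$M,M'$, the cup product
\[
M'\otimes M^\dagger=\dR\pi_*N'\otimes\dR\pi_*N^\dagger
\to\dR\pi_*(N'\otimes N^\dagger)
\]
induces a map $\rho:W(M,M')\to W(N,N')$.

\begin{lem}\label{lem:push}
We have $\langle\rho\xi,u\rangle=\langle\xi,\dR\pi_*u\rangle$ for
$\xi\in W(M,M')$ and $u\in\Ext^1(N',N\otimes I)$. If $\pi$ is Poisson, then
also $B(\rho\xi,\rho\eta)=B(\xi,\eta)$ for $\eta\in W(M',M)$.
\end{lem}

\begin{proof}
By definition of the duality isomorphism, the contraction
$M\otimes M^\dagger\to\omega_Y=\dR\pi_*\omega_X$ is the cup product followed
by the direct image of the contraction for $N$. The first claim thus follows
from naturality of the cup product and transitivity of the trace. Since the
cup product is also associative and symmetric, the second claim reduces to
showing that the composition
\[
\omega_Y\otimes^{\dL}\omega_Y\to\dR\pi_*(\omega_X\otimes^{\dL}\omega_X)
\to\dR\pi_*\omega_X=\omega_Y,
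\]
formed with the product on $\omega_X$, is the product on $\omega_Y$. The
source lies in $D^{\le0}$ and the target is a sheaf, so it suffices to
compare the two maps on $H^0$. They agree outside $Z$, and $Z$ contains no
associated point of $\omega_Y$.
\end{proof}

Let $\Spl_X^{\min}$ be the locus of minimal complexes, which is open in
$\Spl_X$ by Lemma \ref{lem:open}. It is the disjoint union of the open
subspaces $\Spl_X^{\min,d}$ on which $\chi(N\otimes L)=d$.

\begin{thm}\label{thm:main}
Let $\pi:X\to Y$ be a birational morphism of normal surfaces over a
Noetherian ring $k$, with $R^1\pi_*\sO_X=0$.
\begin{enumerate}
\item For each $d$, the functor $\dR\pi_*$ induces an isomorphism from
$\Spl_X^{\min,d}$ onto a locally closed subspace $S_d\subset\Spl_Y$, with
inverse $\pi^{*!}$. The $S_d$ stratify $\Spl_Y$, and each union
$\bigcup_{d\le d_0}S_d$ is closed. The same holds for the stacks
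$\mathcal D_X$ and $\mathcal D_Y$.
\item If $\pi$ is Poisson, then each $S_d$ is a Poisson subspace, and
$\pi^{*!}:S_d\to\Spl_X^{\min,d}$ is a Poisson isomorphism.
\item If moreover $k$ is an algebraically closed field and $\alpha\ne0$, then
each connected component of a leaf of $\Spl_Y$ is a subspace of a single
stratum. The minimal lift identifies these components isomorphically with the
connected components of the leaves of $\Spl_X^{\min}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:ff}, a minimal complex has no negative self-extensions,
or is simple, iff the same is true of its direct image. Consider the fiber
product of $\mathcal D_X^{\min,d}\to\mathcal D_Y$ with a family $M$ over $R$.
Its $R'$-points are the minimal families $N$ with $\chi(N\otimes L)=d$ on
each fiber, together with an isomorphism $\dR\pi_*N\cong M_{R'}$. By
Lemma \ref{lem:ff}, such a pair is unique up to unique isomorphism if it
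exists. By Proposition \ref{prop:flat}, it exists iff $Q\otimes R'$ is
locally free of rank $e-d$. So the fiber product is the corresponding Fitting
stratum of $Q$. The Fitting strata form a finite partition of $\Spec R$ into
locally closed subschemes, and the rank of $Q$ is upper semicontinuous. This
proves the claim for stacks. It descends to the spaces of simple complexes,
since $\dR\pi_*$ is the identity on scalar automorphisms.

(2) Let $M$ be the family on a chart $\Spec R$ of $\Spl_Y$, chosen so that
$S_d$ pulls back to a closed subscheme $\Spec\bar R$. We use bars to denote
restriction to $\bar R$. By (1), the family $N=\pi^{*!}\bar M$ makes
$\Spec\bar R$ a chart of $\Spl_X$. For $f\in R$ and
$v\in\Der_k(\bar R,I)$, Lemma \ref{lem:push} gives
\[
\langle\rho\bar\xi_f,\KS_N(v)\rangle
=\langle\bar\xi_f,\KS_{\bar M}(v)\rangle=v(\bar f).
\]
Hence $\rho\bar\xi_f=\xi_{\bar f}$ by \eqref{eq:xif}, and so
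\[
\{\bar f,\bar g\}_X=B(\rho\bar\xi_f,\rho\bar\xi_g)=B(\bar\xi_f,\bar\xi_g)
=\overline{\{f,g\}_Y}.
\]
This shows both that the ideal of $S_d$ is a Poisson ideal and that the
isomorphism is Poisson.

(3) Let $M$ be a simple complex on $Y$, and let $N=\pi^{*!}M$. We first show
that for any minimal complex $N'$, with direct image $M'$,
\begin{equation}\label{eq:star}
\dR\pi_*:\Ext^1(N,N')\hookrightarrow\Ext^1(M,M')
\quad\text{maps $\alpha W(N,N')$ onto $\alpha W(M,M')$.}
\end{equation}
Lemma \ref{lem:push} and \eqref{eq:pair} give
$\dR\pi_*\circ\alpha\circ\rho=\alpha$. They also show that $\rho$ is dual to
$\Ext^1(N',N)\to\Ext^1(M',M)$, so $\rho$ is surjective by Lemma \ref{lem:ff}.
This proves \eqref{eq:star}.

Let $(R,\fm)$ be Artinian local. A deformation $N_R$ of $N$ is a minimal
family, and $N_R\otimes_R\fm$ is a minimal complex on $X$, being an iterated
extension of copies of $N$. Since $o(\dR\pi_*N_R)=\dR\pi_*o(N_R)$,
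Lemma \ref{lem:artin} and \eqref{eq:star} show that $N_R$ lies in
$\Lambda(N)$ iff $\dR\pi_*N_R$ lies in $\Lambda(M)$.

Next we show, by induction on $\ell(R)$, that every deformation $M_R$ lying
in $\Lambda(M)$ is the direct image of a minimal family. The case $R=k$ is
Proposition \ref{prop:lift}. Otherwise, choose a nonzero ideal
$I\subset\fm$ with $\fm I=0$, and let $N_{R/I}$ be the minimal family lifting
$M_{R/I}$. Then $N'=N_{R/I}\otimes_{R/I}\fm$ is a minimal complex on $X$,
with direct image $M_R\otimes_R\fm$. By Lemma \ref{lem:artin} and
\eqref{eq:star}, $o(M_R)$ is the direct image of the class of an extension
$N''$ of $N$ by $N'$. Thus $N''$ is a minimal complex whose direct image is
$M_R$, viewed as a complex on $Y$. By \eqref{eq:lift} the same is true of
$\pi^{*!}M_R$, since $\dL\pi^*$ and $\pi^!$ commute with restriction of
scalars. Lemma \ref{lem:ff} shows that the two are isomorphic on $X$, so
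\[
\chi(\pi^{*!}M_R\otimes L)=\ell(R)\,\chi(N\otimes L).
\]
By Proposition \ref{prop:flat}(2), the module $Q$ attached to $M_R$ satisfies
$\ell(Q)=\ell(R)\dim(Q\otimes k)$. So $Q$ is free, which completes the
induction.

We have shown that $\Lambda(M)$ and the image of
$\Lambda(N)\cap\Spl_X^{\min,d}$, where $d=\chi(N\otimes L)$, have the same
formal completion at $M$. Both are locally closed, so they agree near $M$. As
$M$ was arbitrary, (3) follows.
\end{proof}

For rational singularities, this computes the leaves in terms of the
anticanonical curve of a smooth surface.

\begin{cor}
Let $Y$ be a normal projective surface with rational singularities over an
algebraically closed field, with a Poisson structure $\alpha\ne0$, and let
$\pi:X\to Y$ be its minimal resolution. Then $\alpha$ lifts to $X$. The
components of the leaves of $\Spl_Y$ are the components of the loci in the
strata on which $\pi^{*!}M$ has a fixed derived restriction to the
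anticanonical curve of $X$. If $X$ is a $K3$ surface, then the strata are
themselves smooth and symplectic, and $\Spl_Y$ has locally finitely many
leaves.
\end{cor}

\begin{proof}
As a rational section of $\omega_X^{-1}$, $\alpha$ has divisor $D'+D''$,
where $D'$ is effective without exceptional components and $D''$ is
exceptional. Every exceptional curve $f$ of a minimal resolution has
$K_X\cdot f\ge0$, so $D''\cdot f\le0$. Negative definiteness then makes $D''$
effective. The remaining claims follow from Theorems \ref{thm:poisson} and
\ref{thm:main}. For the last one, note that on a $K3$ surface the
anticanonical curve is empty and $\Pic^0(X)=0$, so that $\Spl_X$ is a single
smooth leaf.
\end{proof}

\section{Nonrational singularities}

Theorem \ref{thm:poisson} allows arbitrary normal singularities, and one
might hope that some other lifting operation would do the same for
Theorem \ref{thm:main}. This is impossible, whether a lift of $M$ is required
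to have $M$ as its derived direct image or only as its ordinary direct image.
It is enough to consider a geometric fiber. The first half of the argument
follows Kov\'acs's splitting criterion for rational singularities \cite{Ko}.

\begin{prop}\label{prop:sharp}
Let $\pi:X\to Y$ be a birational morphism of normal projective surfaces over
an algebraically closed field, with $R^1\pi_*\sO_X\ne0$. Then $\sO_Y$ is not
of the form $\dR\pi_*N$ for any complex $N$. Moreover, there is a simple
sheaf of homological dimension $1$ on $Y$ which is not of the form $\pi_*N$
for any coherent sheaf $N$.
\end{prop}

\begin{proof}
Let $g:X'\to X$ be a resolution. Grauert--Riemenschneider vanishing, which
holds for surfaces in every characteristic \cite[Thm.~10.4]{Kol}, says that
$R^1(\pi g)_*\omega_{X'}=0$. Hence $R^1\pi_*(g_*\omega_{X'})=0$, and since
$g_*\omega_{X'}\subset\omega_X$ has finite colength, $R^1\pi_*\omega_X=0$. If
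$T$ is a sheaf of finite length on $Y$, then $T^\dagger$ is concentrated in
degree $2$, so
\begin{equation}\label{eq:GR}
\Hom(T,\dR\pi_*\sO_X[1])=\Hom(\dR\pi_*\omega_X,T^\dagger[1])=0.
\end{equation}

An isomorphism $\sO_Y\cong\dR\pi_*N$ is adjoint to a map $\sO_X\to N$, whose
direct image splits $\sO_Y\to\dR\pi_*\sO_X$. Then $(R^1\pi_*\sO_X)[-1]$ is a
summand of $\dR\pi_*\sO_X$, contradicting \eqref{eq:GR}.

For the second claim, let $D$ be a hypersurface section of large degree whose
equation annihilates $R^1\pi_*\sO_X$. Then $H^1(\sO_Y(-D))=0$, so $\sO_D$ is
simple. Suppose that $\pi_*N\cong\sO_D$, and let $J$ be the kernel of the map
$\sO_X\to N$ given by the section $1$. Consider
\[
R^1\pi_*\sO_X(-\pi^*D)\to R^1\pi_*J\to R^1\pi_*\sO_X.
\]
The sheaf $J/\sO_X(-\pi^*D)$ is supported on the exceptional locus, so its
direct image has finite length, and \eqref{eq:GR} shows that the first map is
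injective. The second is injective because $\sO_Y$ surjects onto
$\pi_*(\sO_X/J)\subset\sO_D$. But the composition is zero by the choice of
$D$. Hence $R^1\pi_*\sO_X=0$, a contradiction.
\end{proof}

\end{document}
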